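\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\foD}{\mathfrak{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Undecidability of equations of mirrors]{Undecidability of equations of mirrors to log Calabi--Yau pairs\\
\small{via the higher dimensional tropical vertex}}
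\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gross--Siebert mirror to a log Calabi--Yau pair $(X,D)$ is defined by the multiplication table of its theta functions. When $X$ is a blow-up of a toric variety along boundary hypersurfaces, this table can be computed to any finite order, and in several examples it is known to all orders. We prove that no general all-orders solution exists. For every recursively enumerable set $S\subset\NN$ we construct such a pair, of dimension $43$, and two theta functions whose product involves the $v$-th theta function of an arithmetic progression exactly when $v\in S$. Hence the vanishing of a structure constant is undecidable, even for one fixed pair. We also show that structure constants can be differentially transcendental, and that the terms of a wall-crossing function can list the solutions of an arbitrary Diophantine equation.
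\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Overview}
To a log Calabi--Yau pair $(X,D)$ with maximal boundary, Gross and Siebert attach a mirror family \cite{GSint,GScan}. Its coordinate ring has a basis of theta functions $\vartheta_p$, indexed by the integral points of the tropicalization of $(X,D)$. The equations of the mirror are the relations
\begin{equation}\label{eq:product}
\vartheta_p\,\vartheta_q=\sum_r \alpha(p,q;r)\,\vartheta_r,\qquad \alpha(p,q;r)=\sum_\beta N^\beta_{pqr}\,t^\beta ,
\end{equation}
where $\beta$ runs over curve classes and $N^\beta_{pqr}$ is a punctured Gromov--Witten invariant. A basic problem is to make these equations explicit.

The best understood pairs are the blow-ups of toric varieties along hypersurfaces in the toric boundary. For these, Arg\"uz and Gross \cite{AG} extended the tropical vertex of \cite{GPS} to all dimensions, obtaining an algorithm which computes the canonical wall structure order by order. Arg\"uz \cite{A} turned this into an algorithm for theta functions. She also summed it to all orders for blow-ups of $\PP^3$ along one or two plane curves, and pointed out the problem of finding closed formulas for the wall-crossing functions. In dimension two, all-orders results include the equations of Barrott \cite{Ba} and Reineke's formula for the diagonal wall of the tropical vertex \cite{R}. Since the input consists of finitely many lattice polytopes, one might hope for an all-orders description for every such blow-up.

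In this paper we show that this is impossible. The least one would ask of a description of \eqref{eq:product} is that it tell us which $\vartheta_r$ occur on the right. We prove that no algorithm does this, and that the set of those $r$ can be as complicated as any recursively enumerable set. This already happens when all the hypersurfaces are binomial.

\subsection{Background}
A binomial hypersurface in the toric boundary is described by two orthogonal vectors. The first, $m_i$, is the ray of the boundary divisor, and the second, $n_i$, is the exponent of the binomial. The hypersurface contributes an initial wall in $n_i^\perp$ with function $1+t_iz^{m_i}$. When the matrix $\pr{n_i}{m_j}$ is skew-symmetric, one obtains the scattering diagrams of cluster theory \cite{GHKK,AB}. There a wall of degree $a=(a_i)$ in the variables $t_i$ has normal vector $\sum a_in_i$, which is linear in $a$.

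Without skew-symmetry this linearity fails, and our results come from controlling the failure exactly. We construct an infinite family of walls, indexed by $d\in\NN^s$, whose normal vectors are
\begin{equation}\label{eq:intro-normal}
\nu_d=n_0-\sum_j\frac{\kappa_j}{\lambda_j(d)}\,n_j .
\end{equation}
The integers $\kappa_j$ and the affine functions $\lambda_j$ can be prescribed almost freely. The wall indexed by $d$ contributes to $\vartheta_p\vartheta_q$ precisely when it separates $p$ from $q$. This is an inequality for a rational function of $d$, and one such inequality can express any Diophantine equation. We then apply the negative solution of Hilbert's tenth problem by Davis, Putnam, Robinson and Matiyasevich.

\subsection{Outline of the paper and main results}
In \S\ref{sec:setup} we recall the results of \cite{AG,A,AB} that we use, and give a method for computing a single term of a wall structure. In \S\ref{sec:construction} we construct the walls \eqref{eq:intro-normal}. In \S\ref{sec:products} we deduce our main result. Below, $M$ is the cocharacter lattice of the toric variety, which also indexes the theta functions.

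\begin{mainthm}[= Theorem \ref{thm:main}]
Let $S\subset \NN$ be recursively enumerable. There is a log Calabi--Yau pair $(X,D)$ of dimension $43$, obtained by blowing up binomial hypersurfaces in the boundary of a smooth projective toric variety, with the following property. There are two components of $D$, with theta functions $\vartheta_p$ and $\vartheta_q$, and vectors $r,u\in M$, such that for all $v\in\NN$
\[
\alpha(p,q;r+vu)\neq0\quad\Longleftrightarrow\quad v\in S .
\]
\end{mainthm}

For $S$ the halting set, this gives a single pair for which the vanishing of structure constants is undecidable. For this pair there is no computable bound on the order at which a theta function first appears in $\vartheta_p\vartheta_q$ (Corollary \ref{cor:undecidable}).

Mirror theorems usually express generating series through hypergeometric functions and inverses of mirror maps. Such expressions satisfy algebraic differential equations. Structure constants need not.

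\begin{mainthm}[= Theorem \ref{thm:transcendental}]
There is a pair of the same kind with a structure constant $\alpha(p,q;r)$ which, as a function of one of the K\"ahler parameters, satisfies no algebraic differential equation.
\end{mainthm}

In \S\ref{sec:walls} we turn to the wall-crossing functions. Here we obtain the solution set of a Diophantine equation itself, and not only a projection of it.

\begin{mainthm}[= Theorem \ref{thm:walls}]
Let $F\in\ZZ[x_1,\dots,x_k]$. One can construct a blow-up $(X,D)$ of a toric variety along binomial hypersurfaces, a codimension one cone $\rho$ of its tropicalization and a vector $m_*$ tangent to $\rho$, with the following property. If $f$ is the function of the canonical wall structure at a general point of $\rho$, then the terms of the coefficient of $z^{m_*}$ in $\log f$ are in bijection with the zeros of $F$ in $\NN^k$.
\end{mainthm}

So the problem of closed formulas has a negative answer for this class of pairs as a whole. The limits of these statements are discussed in Remark \ref{rem:limits}.

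\medskip
\noindent\textbf{Conventions.} We work over $\mathbb{C}$, and $0\in\NN$. The standard basis of $\NN^I$ is $(\delta_i)$, and $b\le a$ means $b_i\le a_i$ for all $i$. We regard $n\in M^\vee$ as a linear function on $M_\RR$, and write $\{n>0\}$ for the corresponding open half-space.

\section{Wall structures of blow-ups along binomial hypersurfaces}\label{sec:setup}

\subsection{The pairs and their mirrors}\label{sec:pairs}

\begin{definition}
A \emph{binomial datum} is a lattice $M$ with a finite family $(m_i,n_i)_{i\in I}$ of primitive vectors $m_i\in M$ and $n_i\in M^\vee$, such that $\pr{n_i}{m_i}=0$ and the $m_i$ are distinct.
\end{definition}

Choose a smooth projective fan $\Sigma$ in $M_\RR$ such that each $m_i$ spans a ray, each $n_i^\perp$ is a union of cones, and no cone contains two of the $m_i$. To obtain one, start from the fan of a rational hyperplane arrangement, insert the rays, resolve, and subdivide the two-dimensional cones spanned by two of the $m_i$. This procedure is effective, and it allows us to prescribe finitely many further rays and hyperplanes.

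The character $n_i$ defines a morphism from the toric divisor $D_{m_i}$ to $\PP^1$. Let $H_i$ be a general fibre. The $H_i$ are smooth, connected, pairwise disjoint and transverse to the toric strata. Let $X\to X_\Sigma$ be the blow-up of their union, with exceptional divisors $\cE_i$, and let $D$ be the strict transform of the toric boundary.

For a \emph{degree} $a\in\NN^I$ we put
\[
m_a=\sum_i a_im_i,\qquad T_i=t_iz^{m_i},\qquad T^a=t^az^{m_a}.
\]
The toric curve of a codimension one cone $\rho\ni m_i$ meets $H_i$ once if $\rho\subset n_i^\perp$, and misses it otherwise. So the initial walls of \cite{AG} are the pairs $(\rho,1+T_i)$ with $m_i\in\rho\subset n_i^\perp$.

A wall whose function is a series in $T^a$ is \emph{incoming} if it contains $m_a$. Write $\partial_nz^m=\pr nmz^m$. Crossing a wall with function $f$ acts by $\exp((\log f)\,\partial_n)$, where $n$ is the primitive normal vector which is positive on the side we come from. We will use repeatedly that
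\begin{equation}\label{eq:bracket}
[T^a\partial_n,\,T^b\partial_{n'}]=T^{a+b}\bigl(\pr n{m_b}\,\partial_{n'}-\pr{n'}{m_a}\,\partial_n\bigr).
\end{equation}

A \emph{broken line} for $p\in M$ comes in from infinity carrying $z^p$. While it carries $ct^az^m$ it moves with velocity $-m$, and we say that it has degree $a$. At a wall with function $f$ and primitive normal $n$, this monomial may be replaced by any term of $ct^az^mf^{|\pr nm|}$. The structure constants of a consistent wall structure are
\begin{equation}\label{eq:structure}
\alpha(p,q;r)=\sum c\,c'\,t^{a+a'} ,
\end{equation}
see \cite[Theorem 3.24]{GHS}. The sum runs over pairs of broken lines for $p$ and $q$ with final monomials $ct^az^m$ and $c't^{a'}z^{m'}$, where $m+m'=r$. Both lines end at one generic point, taken close enough to $r$ for the order considered.

\begin{theorem}[Arg\"uz--Gross, Arg\"uz, Arg\"uz--Bousseau]\label{thm:input}
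Let $(X,D)$ be as above.
\begin{enumerate}
\item Adding non-incoming walls to the initial walls gives a consistent wall structure $\foD$ on $M_\RR$, unique up to equivalence \cite[Theorem 5.6]{AG}.
\item The piecewise linear identification of $M_\RR$ with the tropicalization of $(X,D)$ carries $\foD$ to the canonical wall structure. On a non-incoming wall, $T^a$ becomes $t^\beta z^{m_a}$ with $\beta\cdot\cE_i=a_i$. On an initial wall, $T_i$ becomes a monomial with exponent $-m_i$ \cite[Theorem 6.1]{AG}.
\item The substitution $t^\beta\mapsto\prod_it_i^{\beta\cdot\cE_i}$ takes the structure constants \eqref{eq:product} of the mirror to the structure constants \eqref{eq:structure} of $\foD$ \cite[\S4]{A}, \cite[\S0.3]{AB}.
\end{enumerate}
\end{theorem}

If $N^\beta_{pqr}\ne0$, then $p,q,r$ determine the intersection numbers of $\beta$ with the components of $D$. These components and the $\cE_i$ span $\operatorname{Pic}X$. Hence the substitution in (3) never combines two terms of one structure constant. From now on we regard $\alpha(p,q;r)$ as a series in the $t_i$.

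\subsection{Following a wall along a ray}
Call $x\in M_\RR$ \emph{general} if it lies on exactly one rational hyperplane, denoted $H_x$. Let $f_x$ be the product of the functions of the walls containing $x$, and write
\[
\log f_x=\sum_aN_a(x)\,T^a .
\]
If $N_a(x)\neq0$, then $m_a$ is a nonzero vector of $H_x$. The \emph{term of degree $a$ at $x$} is the derivation $N_a(x)T^a\partial_n$, where $n$ is a primitive normal of $H_x$. If $n=c\,\nu$ with $c>0$, we call $cN_a(x)$ its \emph{weight} with respect to $\nu$.

\begin{definition}
Let $U\subset M_\RR$ be open. The terms of degree $a$ \emph{form $\nu^\perp$ with weight $w$ on $U$} if, at each general $x\in U$, the term of degree $a$ vanishes when $H_x\ne\nu^\perp$ and has weight $w$ with respect to $\nu$ when $H_x=\nu^\perp$.
\end{definition}

A closed cone containing a ray of direction $m_a$ contains $m_a$. So Theorem \ref{thm:input}(1) gives the following normalization.
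\begin{itemize}
\item[$(*)$] If $x$ is general and $0\ne m_a\in H_x$, then for $\tau\gg0$ the number $N_a(x+\tau m_a)$ is the coefficient of $T^a$ in $\sum_{i\,:\,n_i^\perp=H_x}\log(1+T_i)$.
\end{itemize}
We compute $N_a(x)$ by following this ray. The method is the attractor flow of Kontsevich and Soibelman \cite{KS}.

\begin{lemma}\label{lem:transport}
Consider a consistent wall structure, a general point $x$, and a degree $a$ with $0\neq m_a\in H_x$. Along the ray $x+\RR_{\ge0}m_a$, the function $N_a$ is a step function with finitely many jumps.
\begin{enumerate}
\item The jump of the term of degree $a$ at a point $y$ is a linear combination of iterated brackets, of total degree $a$, of terms of smaller degree on walls through $y$.
\item Suppose that the only possible such bracket has two factors, of degrees $b$ and $a'=a-b$. Suppose that near $y$ the terms of these degrees form $n^\perp\ni y$ with weight $w$ and $n'^\perp\ni y$ with weight $w'$, and that $\mu=\pr n{m_{a'}}>0$. Then $H_x=\nu^\perp$, where
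\[
\nu=n'-\frac{\pr{n'}{m_b}}{\mu}\,n ,
\]
and the weight of degree $a$ on the side $n<0$ exceeds the weight on the side $n>0$ by $\mu ww'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work modulo the monomials $t^b$ with $b\not\le a$. Then there are finitely many walls, and terms of degree $a$ are central.

Let $y$ be a non-general point of the ray, and $W$ the smallest rational subspace containing it. Since $x\in W+\RR m_a$, the subspace $W$ has codimension two and $H_x=W+\RR m_a$. Every wall through $y$ with a term of degree $a$ therefore lies in $H_x$. Now apply the Baker--Campbell--Hausdorff formula to the trivial path-ordered product around $W$ near $y$. Its part of degree $a$ is (1).

For (2), put $A=wT^b\partial_n$ and $B=w'T^{a'}\partial_{n'}$. The vector $\nu$ annihilates $W$ and $m_a$, so $H_x=\nu^\perp$. Let $Z_\pm$ be the terms of degree $a$ on the sides $\pm n>0$, oriented by $\nu$. Compare the two ways of going around $W$ from $\{n>0,n'>0,\nu>0\}$ to the opposite region. In degree $a$ this gives $e^Ae^{B+Z_+}=e^{B+Z_-}e^A$. Hence $Z_--Z_+=[A,B]=\mu ww'T^a\partial_\nu$ by \eqref{eq:bracket}.
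\end{proof}

\begin{corollary}\label{cor:basic}
\begin{enumerate}
\item Two consistent wall structures satisfying $(*)$ have the same terms. This also holds modulo any monomial ideal in the $t_i$.
\item Every term of $\foD$ lies in the Lie algebra generated by the $T_i^k\partial_{n_i}$, $k\geq1$. The terms of degree $\delta_i$ form $n_i^\perp$ with weight $1$ on $M_\RR$.
\item Let $a_k>0$ and $n\in\{n_k,-n_k\}$. If $\pr n{m_i}\ge0$ whenever $a_i>0$, then $\foD$ has no term of degree $a$ on $\{n>0\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Each statement follows by induction on the degree from $(*)$ and Lemma \ref{lem:transport}(1). In (3), a ray of direction $m_a$ starting in $\{n>0\}$ stays there, so $N_a$ vanishes far along it. Every bracket of total degree $a$ has a factor involving $t_k$, and this factor vanishes by induction.
\end{proof}

\section{A family of walls with prescribed normal vectors}\label{sec:construction}

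\subsection{Data for the construction}\label{sec:data}
We fix the following.
\begin{itemize}
\item A lattice $V$ and vectors $y_0,y_1,\dots,y_s\in V$, with $y_1,\dots,y_s$ linearly independent.
\item A nonempty finite set $J$ and primitive, pairwise non-proportional vectors $n_j\in V^\vee$ for $j\in J$, with $\pr{n_j}{y_0}\ge1$ and $\pr{n_j}{y_i}\ge0$ for all $i$.
\item Nonzero integers $\kappa_j$ with $\sum_{j\in J}\kappa_j=0$.
\item A number $\eta\in\{0,1\}$.
\end{itemize}
For $d\in\NN^s$ we put $|d|=\sum d_i$ and
\[
\lambda_j(d)=\Bigl\langle n_j,\;y_0+\sum_{i=1}^sd_iy_i\Bigr\rangle\ \ge1 .
\]

Let $L=\ZZ^{s+2}$, and abbreviate $(\xi,\dots,\xi,\xi',\xi'')\in L_\RR$ to $[\xi;\xi',\xi'']$. Set
\[
g_0=[-1;2,-1],\quad g_1=\dots=g_s=[0;3,-3],\quad g_{s+1}=[-3;0,3],\quad g_{s+2}=[3;-3,0].
\]
The matrix with columns $g_1,\dots,g_{s+2}$ is skew-symmetric. The elements of $\NN^{s+2}$ in its kernel are the vectors $e(d)=(d,|d|,|d|)$ with $d\in\NN^s$.

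Let $C^+$ and $C^-$ be two copies of $\{1,\dots,s+2\}$, let $C=C^+\sqcup C^-$, and put
\[
I=\{0,+,-\}\sqcup C\sqcup J,\qquad M=\ZZ\oplus\ZZ^2\oplus L\oplus L\oplus V\oplus\ZZ\oplus\ZZ .
\]
Thus
\begin{equation}\label{eq:rank}
\operatorname{rank}M=2s+\operatorname{rank}V+9 .
\end{equation}
Choose distinct primes $\pi_i>\max_j|\kappa_j|$ for $i\in I\setminus C$, and put $\omega_i=\prod_{i'\ne i}\pi_{i'}$. Put $y_{s+1}=y_{s+2}=0$, and let $h_c=1$ for $c\le s+1$ and $h_{s+2}=-2$. The vectors $m_i$ are the rows of the following table, where $\delta_{c1}$ is the Kronecker symbol.
\[
\begin{array}{l|ccccccc}
 &\ZZ&\ZZ^2&L&L&V&\ZZ&\ZZ\\ \hline
m_0&0&(1,1)&0&0&0&\omega_0&0\\
m_+&0&0&g_0&0&y_0&\omega_+&0\\
m_-&0&0&0&g_0&-y_0&\omega_-&0\\
m_c,\ c\in C^+&0&0&g_c&0&y_c&0&h_c+\eta\,\delta_{c1}\\
m_c,\ c\in C^-&0&0&0&g_c&-y_c&0&h_c\\
m_j,\ j\in J&\kappa_j&0&0&0&0&\omega_j&0
\end{array}
\]
We let $n_0$ be the coordinate on the first summand, and $n_+,n_-$ the coordinates on $\ZZ^2$. For $c\in C^+$ (respectively $C^-$), $n_c$ is the $c$-th coordinate on the first (respectively second) copy of $L$. The $n_j$ are pulled back from $V$. The $m_i$ are primitive and distinct, so this is a binomial datum.

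Let $u$ generate the last summand of $M$, and put
\[
m_*=\sum_{i\in I\setminus C}m_i=\Bigl(0,\,(1,1),\,g_0,\,g_0,\,0,\,\sum\omega_i,\,0\Bigr).
\]
Let $b^\pm(d)$ be the sum of $\delta_\pm$ and the copy of $e(d)$ in $\NN^{C^\pm}$, and let
\[
a(d)=\delta_0+b^+(d)+\sum_{j\in J}\delta_j+b^-(d).
\]

\begin{lemma}\label{lem:degrees}
The degrees $a$ with $m_a\in m_*+\ZZ u$ are exactly the $a(d)$ with $d\in\NN^s$. Moreover $m_{a(d)}=m_*+\eta d_1u$.
\end{lemma}

\begin{proof}
The equation $\sum a_i\omega_i=\sum\omega_i$ gives $a_i\equiv1\pmod{\pi_i}$. Hence $a_i\ge1$, and so $a_i=1$, for all $i\notin C$. The two copies of $L$ then show that the parts of $a$ in $C^+$ and $C^-$ are of the form $e(d)$ and $e(d')$. The summand $V$ gives $d=d'$. The rest is read off from the table.
\end{proof}

Informally, the wall $n_0^\perp$ undergoes three kinds of collision. At $n_+^\perp$ its exponent gains the $V$-component $y_0+\sum d_iy_i$, where $d$ is arbitrary. At each $n_j^\perp$ the wall is then tilted by an amount inversely proportional to $\lambda_j(d)$. At $n_-^\perp$ the $V$-component is removed again, while the tilt remains. We now show that, in a suitable cone, nothing else contributes to the degree $a(d)$.

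\subsection{The possible supports}
For a degree $a$ put $n^\pm(a)=\sum_{c\in C^\pm}a_cn_c$. Let
\[
\cU=\{n_c>0\text{ for all }c\in C\}.
\]

\begin{lemma}\label{lem:shape}
Suppose that $\foD$ has a nonzero term of degree $a$ at $x$. For each sign the following hold.
\begin{enumerate}
\item If $a_\pm=0$ and $n^\pm(a)\ne0$, then $H_x=n^\pm(a)^\perp$. In particular $x\notin\cU$.
\item If $a_0=0$ and $a_\pm>0$, then $H_x=n_\pm^\perp$, and $a$ is supported on $\{\pm\}\cup C^\pm\cup J$.
\item If $a$ is supported on $J$, then $a$ is a multiple of some $\delta_j$, and $H_x=n_j^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Corollary \ref{cor:basic}(2), it suffices to consider iterated brackets of the generators. We argue by induction on their length, writing such a bracket as $[T_i^k\partial_{n_i},T^b\partial_n]$ with $a=b+k\delta_i$.

(1) The $n_c$ with $c\in C^\pm$ annihilate every $m_i$ with $i\notin C^\pm\cup\{\pm\}$. If $n^\pm(b)=0$, then $i\in C^\pm$ and $\pr{n_i}{m_b}=0$, so the bracket is a multiple of $T^a\partial_{n_i}$. Otherwise we may take $n=n^\pm(b)$. If $i\notin C^\pm$, then $\pr n{m_i}=0$, and the bracket is a multiple of $T^a\partial_n$. If $i\in C^\pm$, skew-symmetry gives $\pr n{m_i}=-\pr{n_i}{m_b}$, and the bracket is a multiple of $T^a\partial_{n+kn_i}$.

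(2) The vector $n_\pm$ annihilates every $m_i$ with $i\neq0$. So if one factor in \eqref{eq:bracket} has normal $n_\pm$ and neither involves $t_0$, the bracket has normal $n_\pm$. If $a$ also involved $\{\mp\}\cup C^\mp$, then $H_x$ would also be $n_\mp^\perp$ or $n^\mp(a)^\perp$, which is impossible.

(3) The generators with $i\in J$ commute.
\end{proof}

\subsection{An infinite theta function}
The next lemma supplies all the values of $d$. It uses two known ideas. Walls which are linear in one extra variable are given by theta functions (compare \cite{GRZ}), and broken lines can spiral when the pair is not positive (compare \cite{GHK,GHKK}).

\begin{lemma}\label{lem:counter}
For each $d\in\NN^s$ and each sign, the terms of degree $b^\pm(d)$ form $n_\pm^\perp$ on $\cU$, with a positive integer weight $c^\pm(d)$.
\end{lemma}

\begin{proof}
We treat the sign $+$, the other being identical. The vectors $n_c$, $c\in C^+$, are part of a basis of $M^\vee$. The matrix $\pr{n_c}{m_{c'}}$ is skew-symmetric, so there is a skew form on $M^\vee$ with $\{n_c,\cdot\}=m_c$. The $m_c$ are linearly independent because $y_1,\dots,y_s$ are. We thus have a seed satisfying the injectivity assumption of \cite{GHKK}.

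Let $\foD^+$ be its cluster scattering diagram, with $z^{m_c}$ replaced by $T_c$. It is consistent and satisfies $(*)$. Its walls lie in hyperplanes $n^+(e)^\perp$ with $0\ne e\in\NN^{C^+}$, so they miss $\cU$. We use two further results. The wall functions of $\foD^+$ can be taken to have nonnegative integer coefficients \cite[Theorem 1.13]{GHKK}. The sum $\vartheta(x)$ of the final monomials of the broken lines for $m_+$ ending at $x$ transforms by the wall-crossing automorphisms as $x$ varies \cite[Theorem 3.5]{GHKK}. In particular $\vartheta$ is constant on $\cU$.

Work modulo $t_+^2$ and the $t_i$ with $i\notin C^+\cup\{+\}$. Add to $\foD^+$ the hyperplane $n_+^\perp$, with function $1+t_+\vartheta(x)$ at a general point $x$. The automorphisms of $\foD^+$ commute with $\partial_{n_+}$, so the transformation law of $\vartheta$ says that the result is consistent. It also satisfies $(*)$. Indeed, at a fixed order, a broken line with final exponent $m$ which ends near $x+\tau m$, with $\tau\gg0$, meets no wall and so has no bend. By Corollary \ref{cor:basic}(1), this wall structure is the reduction of $\foD$. Hence $c^+(d)$ is the coefficient of $z^{m_+}T^{e(d)}$ in $\vartheta$ on $\cU$. By positivity it suffices to exhibit one broken line of degree $e(d)$.

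We trace this line backwards and record only its component in the first copy of $L$. Backwards, the velocity is the exponent, and undoing a bend by $T_c$ subtracts $g_c$. Start in $\cU$, at a point $[\xi;\xi',\xi'']$ with positive entries, and with velocity $g_0$. Put $\sigma=\xi+\xi'+\xi''$. After time $\xi$ we reach $[0;A,\sigma-A]$ with $A=\xi'+2\xi>0$. For any $i\le s$ we continue as follows.
\[
\begin{array}{c|c|c|c}
\text{subtract}&\text{new velocity}&\text{time}&\text{point reached}\\ \hline
g_i&[-1;-1,2]&A&[-A;\,0,\,A+\sigma]\\
g_{s+1}&[2;-1,-1]&A+\sigma&[A+2\sigma;\,-A-\sigma,\,0]\\
g_{s+2}&[-1;2,-1]&A+2\sigma&[0;\,A+3\sigma,\,-A-2\sigma]
\end{array}
\]
We are now in the same situation, with $A$ replaced by $A+3\sigma$. Perform this cycle $|d|$ times, choosing each index $i$ exactly $d_i$ times, and then go straight to infinity.

Each bend by $T_c$ takes place on $n_c^\perp$, which the path crosses with speed $1$, and all the times are positive. So the same sequence of bends occurs after a small perturbation of the starting point. Each segment depends on the starting point through a product of transvections. Hence, for a generic perturbation, the path avoids all rational subspaces of codimension two. It is then a broken line of degree $e(d)$.
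\end{proof}

\subsection{The walls of degree $a(d)$}
Let $\Omega$ be the open convex cone defined by
\begin{equation}\label{eq:Omega}
n_-<0,\qquad n_j<0,\qquad n_+<n_-+n_j,\qquad n_c+n_+>0\qquad(j\in J,\ c\in C).
\end{equation}
It is nonempty, it is contained in $\cU\cap\{n_+<0\}$, and it is invariant under translation by $u$ and by the first summand of $M$.

\begin{theorem}\label{thm:normal}
For every $d\in\NN^s$, the terms of degree $a(d)$ form $\nu_d^\perp$ with weight $w_d$ on $\Omega$, where
\[
\nu_d=n_0-\sum_{j\in J}\frac{\kappa_j}{\lambda_j(d)}\,n_j,\qquad w_d=c^+(d)\,c^-(d)\prod_{j\in J}\lambda_j(d)>0 .
\]
\end{theorem}

\begin{proof}
Fix $d$ and drop it from $b^\pm$, $c^\pm$ and $\lambda_j$. Let $a\le a(d)$ be a degree with $a_0=1$. A bracket of total degree $a$ has exactly one factor involving $t_0$, and at least one factor not involving $t_0$. By Lemma \ref{lem:shape}, at a point of $\cU$ a factor of the second kind either has degree $\delta_j$ and lies in $n_j^\perp$, or involves $t_\pm$ and lies in $n_\pm^\perp$. Consequently:
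\begin{itemize}
\item[$(\dagger)$] Inside $\cU$, the function $N_a$ can jump only on the hyperplanes $n_k^\perp$ with $k\in J\cup\{+,-\}$ and $a_k=1$.
\end{itemize}

For $K\subset J$ put
\[
a_K=\delta_0+b^++\sum_{j\in K}\delta_j,\qquad \nu_K=n_0-\sum_{j\in K}\frac{\kappa_j}{\lambda_j}n_j,
\]
\[
\Omega_K=\{\,n_+<0;\ \ n_c+n_+>0\text{ for }c\in C;\ \ n_+<n_j<0\text{ for }j\in K\,\}.
\]
In Steps 1 and 2 we show, by induction on $K$, that the terms of degree $a_K$ form $\nu_K^\perp$ with weight $c^+\prod_{j\in K}\lambda_j$ on $\Omega_K$. Since $m_{a_K}\in\nu_K^\perp$, it suffices to consider general points $x\in\Omega_K$ with $m_{a_K}\in H_x$. Along the ray from $x$ in the direction $m_{a_K}$, the function $n_+$ has slope $1$, each $n_j$ has slope $\lambda_j\ge1$, and each $n_c$ has slope at least $-1$. So $n_c+n_+$ and $n_j-n_+$ do not decrease.

\smallskip\noindent\emph{Step 1: $K=\emptyset$.}
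The ray stays in $\cU$ up to and including the point $y$ where $n_+=0$. There is no jump before $y$, by $(\dagger)$. Beyond $y$ the term vanishes, by Corollary \ref{cor:basic}(3). A bracket at $y$ has two factors, of degrees $b$ and $a'$, with $b_+=1$ and $a'_0=1$. By Lemma \ref{lem:shape}(1), $a'$ has no part in $C^+$. Hence $a'=\delta_0$ and $b=b^+$.

If $y\notin n_0^\perp$, there is no jump and $H_x\ne n_0^\perp$. If $y\in n_0^\perp$, we apply Lemma \ref{lem:counter} and Lemma \ref{lem:transport}(2) with $n=n_+$, $n'=n_0$ and $\mu=1$. As $\pr{n_0}{m_{b^+}}=0$, this gives $H_x=n_0^\perp$ and weight $c^+$.

\smallskip\noindent\emph{Step 2: $K\ne\emptyset$.}
Let $y$ be the first point of the ray at which some $n_j$ with $j\in K$ vanishes. Let $K'$ be the set of $j\in K$ with $\pr{n_j}y<0$. Then $y\in\Omega_{K'}$. Again there is no jump before $y$, by $(\dagger)$, and the term vanishes beyond $y$, by Corollary \ref{cor:basic}(3). Near $y$, the only factors without $t_0$ have degrees $\delta_j$ with $j\in K\setminus K'$.

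Suppose that $K\setminus K'=\{j\}$. If $y\notin\nu_{K'}^\perp$, there is no jump by induction, and $H_x\ne\nu_K^\perp$. If $y\in\nu_{K'}^\perp$, we apply Lemma \ref{lem:transport}(2) with $n=n_j$, $n'=\nu_{K'}$ and $\mu=\lambda_j$. As $\pr{\nu_{K'}}{m_j}=\kappa_j$, this gives $H_x=\nu_K^\perp$ and the stated weight.

Suppose that $K\setminus K'$ has at least two elements. The point $y$ lies in no rational subspace of codimension three, so the normal of every rational hyperplane through $y$ is a combination of the $n_j$. Hence $H_x\ne\nu_K^\perp$ and $y\notin\nu_{K'}^\perp$. By induction there is no term of degree $a_{K'}$ near $y$. It follows, by induction on $K''$, that there is no term of degree $a_{K''}$ near $y$ for $K'\subsetneq K''\subset K$. Indeed, a ray of direction $m_{a_{K''}}$ starting near $y$ enters $\{n_j>0\}$, for $j\in K''\setminus K'$, while still near $y$, and no nonzero bracket is available on the way. So the term at $x$ vanishes, as required.

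\smallskip\noindent\emph{Step 3: the degree $a(d)=a_J+b^-$.}
Note that $\nu_J=\nu_d$ and $m_{a(d)}\in\nu_d^\perp$. Let $x\in\Omega$ be general, with $m_{a(d)}\in H_x$. Along the ray of direction $m_{a(d)}$, the functions $n_\pm$ have slope $1$, the $n_j$ are constant, and the $n_c$ have slope at least $-1$. So the point $y$ where $n_-=0$ lies in $\Omega_J$. There is no jump before $y$, by $(\dagger)$, and the term vanishes beyond $y$, by Corollary \ref{cor:basic}(3).

A bracket at $y$ has two factors, of degrees $b$ and $a'$, with $b_-=1$ and $a'_0=1$. By Lemma \ref{lem:shape}(2), $b$ is supported on $\{-\}\cup C^-\cup J$. Since $\pr{n_j}y<0$, Corollary \ref{cor:basic}(3) with $n=-n_j$ gives $b_j=0$ for all $j\in J$. By Lemma \ref{lem:shape}(1), $a'$ has no part in $C^-$. Hence $b=b^-$ and $a'=a_J$.

If $y\notin\nu_d^\perp$, there is no jump and $H_x\ne\nu_d^\perp$. Otherwise we apply Lemma \ref{lem:transport}(2) with $n=n_-$, $n'=\nu_d$ and $\mu=1$. We have $\pr{\nu_d}{m_{b^-}}=\sum_j\kappa_j=0$. So $H_x=\nu_d^\perp$, and the weight is $w_d$.
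\end{proof}

\section{Products of theta functions}\label{sec:products}

We keep the notation of \S\ref{sec:construction}. We first compute a family of structure constants to all orders.

\begin{lemma}\label{lem:straight}
Let $p\in\Omega\cap M$. A broken line for $p$ which does not involve $t_0$ and which ends in $\Omega$ has no bends.
\end{lemma}

\begin{proof}
Let $\gamma$ be such a line. The functions $n_\pm$ annihilate all $m_i$ with $i\ne0$. So they increase along $\gamma$ at the constant rates $-\pr{n_\pm}p>0$. They are negative at the endpoint, so $\gamma$ never meets $n_\pm^\perp$. By Lemma \ref{lem:shape}(2), $\gamma$ does not involve $t_\pm$.

Let $a$ be the degree of $\gamma$ at time $\tau$, and consider $\phi(\tau)=\pr{n^+(a)+n^-(a)}{\gamma(\tau)}$. This function is continuous at the bends, by Lemma \ref{lem:shape}(1), and it vanishes for $\tau\ll0$. By skew-symmetry, its derivative is $-\pr{n^+(a)+n^-(a)}p\le0$. So $\phi\le0$ at the endpoint, which lies in $\cU$. Hence $\gamma$ does not involve any $t_c$.

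Only the $t_j$ remain. Each $n_j$ now increases along $\gamma$ at a constant rate and is negative at the endpoint. So $\gamma$ meets no $n_j^\perp$, and Lemma \ref{lem:shape}(3) finishes the proof.
\end{proof}

\begin{proposition}\label{prop:structure}
Let $p,q\in M$ be such that $p$, $q$, $p+m_*$ and $q+m_*$ lie in $\Omega$. For $v\in\NN$,
\[
\alpha(p,q;\,p+q+m_*+vu)=\sum_d w_d\,\min\bigl(|\pr{\nu_d}p|,\,|\pr{\nu_d}q|\bigr)\,t^{a(d)} ,
\]
where the sum runs over the $d\in\NN^s$ with $\eta d_1=v$ and $\pr{\nu_d}p\pr{\nu_d}q<0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:degrees}, a pair of broken lines in \eqref{eq:structure} has total degree $a(d)$ for some $d$ with $\eta d_1=v$. Fix $d$, and take the endpoint $x\in\Omega$ generic and close to $p+q+m_*+vu$. Then $\pr{\nu_d}x$ has the sign of $\pr{\nu_d}{p+q}$ whenever the latter is nonzero.

One of the two lines does not involve $t_0$, so it is straight by Lemma \ref{lem:straight}. The other has degree $a(d)$. Suppose it is the line for $p$. Its last segment lies on the ray $x+\RR_{\ge0}(p+m_{a(d)})$, which is contained in $\Omega$. By Lemma \ref{lem:shape}, every term on $\Omega$ involves $t_0$. So the last bend involves $t_0$, and Lemma \ref{lem:straight} shows that there is no earlier bend.

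Thus the line has a single bend, of degree $a(d)$. By Theorem \ref{thm:normal}, such a line exists exactly when $\pr{\nu_d}x\pr{\nu_d}p<0$. It is then unique, with coefficient $w_d|\pr{\nu_d}p|$. The same holds for $q$.

If $\pr{\nu_d}p\pr{\nu_d}q\ge0$, neither line exists. Otherwise exactly one exists, and its pairing with $\nu_d$ has the smaller absolute value.
\end{proof}

Next we express a Diophantine equation by one inequality between sums of reciprocals.

\begin{lemma}\label{lem:reciprocals}
Let $F\in\ZZ[d_1,\dots,d_{s-1}]$. There are nonzero integers $\kappa_j$ with sum zero, and distinct affine functions $\lambda_j$ of $d_1,\dots,d_s$, indexed by a nonempty finite set, such that:
\begin{enumerate}
\item each $\lambda_j$ has coefficients in $\NN$, positive constant term, and coefficient $1$ at $d_s$;
\item for $d'\in\NN^{s-1}$, we have $F(d')=0$ if and only if $G=\sum_j\kappa_j/\lambda_j$ is positive at $(d',d_s)$ for some $d_s\in\NN$.
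\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi=1-2F^2$, so that $\Pi(d')>0$ exactly when $F(d')=0$. Fix $N\ge\max(1,\deg\Pi)$. The affine functions of $d'$ with coefficients in $\NN$ are Zariski dense among all affine functions, so their $N$-th powers span the polynomials of degree at most $N$. Write $\Pi=\sum_ir_i\ell_i^N$ with such functions $\ell_i$ and with $r_i\in\QQ$.

Put $h=1+\sum_i\ell_i$ and $Y=h+d_s$, so that $0\le\ell_i\le h\le Y$ on $\NN^s$. Define
\[
R_N(\ell)=\frac{\ell^N}{Y(Y+\ell)\cdots(Y+N\ell)}=\frac1{N!}\sum_{k=0}^N\binom Nk\frac{(-1)^k}{Y+k\ell}.
\]
We have $0\le1-\prod_{k=1}^N(1+k\ell_i/Y)^{-1}\le N^2h/Y$ and $1\le\prod_{k=1}^{N+1}(1+kh/Y)\le(N+2)!$. These give
\[
\bigl|Y^{N+1}R_N(\ell_i)-\ell_i^N\bigr|\le\frac{N^2h^{N+1}}Y,\qquad
\frac{h^{N+1}}{(N+2)!\,Y}\le Y^{N+1}R_{N+1}(h)\le\frac{h^{N+1}}Y .
\]
Now let
\[
G_0=\sum_ir_iR_N(\ell_i)-(N+2)!\,N^2\Bigl(\sum_i|r_i|\Bigr)R_{N+1}(h).
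\]
Then $Y^{N+1}G_0\le\Pi$ on $\NN^s$, and $Y^{N+1}G_0\to\Pi(d')$ as $d_s\to\infty$. So $G_0$ satisfies (2). It is not identically zero, because $\Pi$ takes odd values.

Finally, $G_0$ is a rational combination of reciprocals of functions as in (1), with coefficients summing to zero. Collecting equal terms and clearing the denominators of the coefficients gives $G$.
\end{proof}

We use Matiyasevich's nine unknowns theorem, published by Jones \cite{J}: for every recursively enumerable $S\subset\NN$ there is $F\in\ZZ[d_1,\dots,d_{10}]$ such that $v\in S$ if and only if $F(v,d_2,\dots,d_{10})=0$ for some $d_2,\dots,d_{10}\in\NN$.

\begin{theorem}\label{thm:main}
Let $S\subset\NN$ be recursively enumerable. There are a pair $(X,D)$ as in \S\ref{sec:pairs} of dimension $43$, primitive generators $p,q$ of two rays of $\Sigma$, and $r,u\in M$, such that for all $v\in\NN$
\[
\alpha(p,q;r+vu)\ne0\quad\Longleftrightarrow\quad v\in S .
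\]
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:reciprocals} to the polynomial $F$ above, with $s=11$. Let $V$ be the lattice with basis $y_0,\dots,y_{11}$, and let $n_j\in V^\vee$ be the homogenization of $\lambda_j$. The $n_j$ are distinct and satisfy $\pr{n_j}{y_{11}}=1$, so they are primitive and pairwise non-proportional. Take $\eta=1$. By \eqref{eq:rank}, $M$ has rank $22+12+9=43$.

With $A=1+\sum_j|\kappa_j|$, put
\begin{align*}
p&=\bigl(\phantom{-}0,\ (-4,-2),\ [5;5,5],\ [5;5,5],\ -y_{11},\ 0,\ 0\bigr),\\
q&=\bigl(-A,\ (-4,-2),\ [5;5,5],\ [5;5,5],\ -y_{11},\ 0,\ 0\bigr),
\end{align*}
and $r=p+q+m_*$. The vectors $p$ and $q$ are primitive, and we choose $\Sigma$ to contain their rays. At $p$ and $q$ we have $(n_+,n_-,n_j,n_c)=(-4,-2,-1,5)$. At $p+m_*$ and $q+m_*$ we have $(n_+,n_-,n_j)=(-3,-1,-1)$ and $n_c\ge4$. So all four points satisfy \eqref{eq:Omega}. Moreover
\[
\pr{\nu_d}p=G(d),\qquad \pr{\nu_d}q=G(d)-A<0 .
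\]
By Proposition \ref{prop:structure}, $\alpha(p,q;r+vu)$ is nonzero if and only if $G(d)>0$ for some $d$ with $d_1=v$. By Lemma \ref{lem:reciprocals}, this means $v\in S$.
\end{proof}

\begin{corollary}\label{cor:undecidable}
There are a pair $(X,D)$ of dimension $43$ and $p,q\in M$ such that no algorithm decides, given $r\in M$, whether $\vartheta_r$ occurs in $\vartheta_p\vartheta_q$. No computable function of $r$ bounds the order of vanishing of the nonzero series $\alpha(p,q;r)$.
\end{corollary}

\begin{proof}
Take $S$ recursively enumerable and not recursive. Each truncation of $\alpha(p,q;r)$ is computable, so a computable bound would decide membership in $S$.
\end{proof}

\begin{theorem}\label{thm:transcendental}
There are a pair $(X,D)$ of dimension $43$, a structure constant $\alpha=\alpha(p,q;r)$ and a variable $t=t_i$ with the following property. Let $\Bbbk$ be the fraction field of the power series ring in the other variables. Then $\alpha$ and its derivatives with respect to $t$ are algebraically independent over $\Bbbk(t)$.
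\end{theorem}

\begin{proof}
Repeat the proof of Theorem \ref{thm:main} with $S=\{k!:k\ge1\}$ and $\eta=0$. Let $t$ be the variable of the first index of $C^+$. By Proposition \ref{prop:structure}, $\alpha=\sum_{v\in S}A_vt^v$, with all $A_v\in\Bbbk$ nonzero. The claim is now the gap theorem of Maillet and Ostrowski \cite{O}, whose proof we recall.

Suppose there is a nonzero polynomial relation over $\Bbbk[t]$ among the series $(t\,\partial/\partial t)^k\alpha$, of degree $N\ge1$ in these series. Choose $l$ such that the coefficient of $t^l$ in its part of degree $N$ is a nonzero form. Evaluated at $\alpha$, this form gives
\[
\sum_{v_1,\dots,v_N\in S}\Lambda(v_1,\dots,v_N)\,A_{v_1}\cdots A_{v_N}\,t^{v_1+\dots+v_N}
\]
for a nonzero symmetric polynomial $\Lambda$. Choose large distinct $v_1,\dots,v_N\in S$ with $\Lambda(v_1,\dots,v_N)\neq0$. If a sum of at most $N$ factorials lies within a bounded distance of $\sum v_k$, then its summands are the $v_k$, as one sees by comparing the largest summands in turn. So the coefficient of $t^{l+\sum v_k}$ in the relation is $N!\,\Lambda(v_1,\dots,v_N)\prod A_{v_k}\ne0$, a contradiction.
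\end{proof}

\section{Wall-crossing functions and Diophantine equations}\label{sec:walls}

We now ask when the wall $\nu_d^\perp$ returns exactly to $n_0^\perp$. This happens when $y_0+\sum d_iy_i$ is a critical point of the function $\prod_jn_j^{\kappa_j}$. Functions of this kind with positive dimensional critical sets arise from pencils with three completely reducible fibres; see Falk--Yuzvinsky \cite{FY} and Cohen--Denham--Falk--Varchenko \cite{CDFV}. We use the simplest case, the pencil of conics through four points, in coordinates for which all coefficients are nonnegative.

\begin{lemma}\label{lem:conic}
On $\RR^3$ with coordinates $(P,R,Q)$, let $n_1,\dots,n_6$ be the forms
\[
R,\quad P+3R+2Q,\quad R+2Q,\quad P+R,\quad R+Q,\quad P+2R,
\]
and let $(\kappa_1,\dots,\kappa_6)=(1,1,1,1,-2,-2)$. At a point $y$ with $P,Q\ge0$ and $R>0$, we have $\sum_j\kappa_jn_j/\pr{n_j}y=0$ if and only if $PQ=R^2$.
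\end{lemma}

\begin{proof}
Put $\Phi_1=n_1n_2$, $\Phi_2=n_3n_4$ and $\Phi_3=n_5n_6$. Then $\Phi_1+\Phi_2=2\Phi_3$ and $\Phi_2-\Phi_1=2(PQ-R^2)$. The sum in question is
\[
d\log\frac{\Phi_1\Phi_2}{\Phi_3^2}=\frac{PQ-R^2}{\Phi_3}\;d\log\frac{\Phi_1}{\Phi_2}.
\]
The last factor is nonzero, since its $dP$-component is $(P+3R+2Q)^{-1}-(P+R)^{-1}<0$.
\end{proof}

\begin{theorem}\label{thm:walls}
Let $F\in\ZZ[x_1,\dots,x_k]$. One can construct a pair $(X,D)$ as in \S\ref{sec:pairs}, a codimension one cone $\rho\in\Sigma$ and a vector $m_*$ tangent to $\rho$, with the following property. If $f$ is the function of the canonical wall structure at any general point of $\rho$, then the coefficient of $z^{m_*}$ in $\log f$ is
\[
\sum_{x\in\NN^k,\ F(x)=0}w_x\,t^{\beta_x},
\]
where the $w_x$ are positive integers and the curve classes $\beta_x$ are distinct. The coordinates of $x$ are the intersection numbers of $\beta_x$ with $k$ of the exceptional divisors.
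\end{theorem}

\begin{proof}
Introduce new unknowns for the sums, squares and products needed to evaluate the positive and negative parts of $F$, expressing products through $2xx'+x^2+x'^2=(x+x')^2$. This replaces $F=0$ by a system in $d\in\NN^s$ whose solutions are mapped bijectively to those of $F$ by the first $k$ coordinates. Each equation of the system has the form $d_i=d_l^2$, or the form $\ell=\ell'$ with $\ell,\ell'$ affine functions with coefficients in $\NN$. These equations say that $PQ=R^2$ for
\[
(P,R,Q)=(d_i+2d_l+1,\ d_l+1,\ 1)\qquad\text{and}\qquad (P,R,Q)=(\ell+1,\ \ell+1,\ \ell'+1),
\]
respectively.

Let $V$ be the direct sum of $\ZZ^s$ and one copy of $\ZZ^3$ for each equation. Define $y_0+\sum d_iy_i$ to have component $d$ in $\ZZ^s$, and the above triple in each copy of $\ZZ^3$. On each copy take the six forms and integers of Lemma \ref{lem:conic}. With $\eta=0$, these are data as in \S\ref{sec:data}. By Lemma \ref{lem:conic}, $\nu_d^\perp=n_0^\perp$ if and only if $d$ solves the system.

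Choose $\Sigma$ so that the closure of $\Omega$ is a union of cones. Let $\rho$ be a codimension one cone whose interior lies in $\Omega\cap n_0^\perp$. By Lemma \ref{lem:degrees} and Theorem \ref{thm:normal}, at a general point of $\rho$ the coefficient of $z^{m_*}$ in the logarithm of the function of $\foD$ is $\sum w_dt^{a(d)}$, summed over the solutions $d$. Theorem \ref{thm:input}(2) transfers this to the canonical wall structure. The initial walls do not affect this coefficient, since $m_*$ is not a multiple of any $m_i$.
\end{proof}

\begin{example}
For the single equation $d_2=d_1^2$ we can take $V=\ZZ^3$, with $y_0=(1,1,1)$, $y_1=(2,1,0)$ and $y_2=(1,0,0)$. The resulting pair has dimension $16$ and is a blow-up along $17$ hypersurfaces. Every $d\in\NN^2$ gives a wall in $\Omega$ with exponent $m_*$. Those lying in $n_0^\perp$ contribute $\sum_{k\ge0}w_{(k,k^2)}\,t^{a(k,k^2)}$.
\end{example}

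\begin{remark}\label{rem:limits}
Three points limit the scope of our results.
\begin{enumerate}
\item If $D$ supports an ample divisor, then $p,q,r$ bound the degree of $\beta$, and each structure constant is a computable polynomial. Corollary \ref{cor:undecidable} shows that the positivity assumption cannot be dropped.
\item The results concern the equations \eqref{eq:product} in the theta basis, and the invariants which define them. They do not rule out a simple presentation of the mirror in other generators.
\item We have not tried to minimize the dimension $43$. We do not know whether the vanishing of structure constants is decidable for surfaces or threefolds. In particular, we prove nothing about the individual series attached in \cite{A} to blow-ups of $\PP^3$.
\end{enumerate}
\end{remark}

\end{document}
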